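\documentclass[11pt]{amsart}

\usepackage[centering]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\zero}{\mathtt{0}}
\newcommand{\one}{\mathtt{1}}
\newcommand{\sgn}{\mathsf{sign}}
\newcommand{\len}{\mathsf{length}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\QK}{\mathsf{QK}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}

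\title[From quasisymmetric to Schur expansions with the fewest terms]{From quasisymmetric to Schur expansions \\ with the fewest terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orellana, Saliola, Schilling and Zabrocki showed that the Schur expansion of a symmetric function can be recovered from
those coefficients of its fundamental quasisymmetric expansion that are indexed by partitions, by inverting the quasi-Kostka matrix.
We show that the coefficient of $s_\lambda$ is an explicit alternating sum of only $d!$ fundamental coefficients, where $d$ is the
Durfee size of $\lambda$. No matrix has to be inverted, and the number of terms does not grow with the degree.
We prove that this is optimal: for every $d$ and almost all $\lambda$ of Durfee size $d$, no signed sum of fewer than $d!$
fundamental coefficients computes the coefficient of $s_\lambda$. For almost all such $\lambda$, no method of any kind can use fewer
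than $d!/2^{d-1}$ of them. We also extend the quasi-Kostka matrix to a family of unitriangular matrices,
one of which respects the Durfee size. As an application, we write plethysm coefficients as alternating sums of $d!$ numbers of tableaux.
\end{abstract}

\maketitle

\section{Introduction}

The fundamental quasisymmetric functions $F_\alpha$ of Gessel~\cite{Gessel.1984} give a symmetric function $f$ of degree $n$
a second expansion next to its Schur expansion:
\begin{equation}
\label{equation.two expansions}
	f = \sum_{\lambda \vdash n} b_\lambda s_\lambda = \sum_{\alpha \models n} c_\alpha F_\alpha .
\end{equation}
Simple combinatorial descriptions of the $c_\alpha$ are available for plethysms~\cite{LW.2012}, modified Macdonald
polynomials~\cite{HHL.2005} and higher Lie characters~\cite{GR.1993}, and one would like to compute the $b_\lambda$ from them.
There are $2^{n-1}$ compositions of $n$ but only $\mathsf{p}(n)$ partitions, so this can be done in many ways.

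The first general formula is due to Egge, Loehr and Warrington~\cite{ELW.2010}; see also~\cite{GR.2018,Gessel.2019}.
It writes $b_\lambda$ as a signed sum of coefficients $c_\alpha$ read off from the Jacobi--Trudi determinant.
Orellana, Saliola, Schilling and Zabrocki~\cite[Theorem~3.7]{OSSZ.2024} then proved that
\begin{equation}
\label{equation.OSSZ}
	b_\lambda = \sum_{\mu \vdash n} \Q^{-1}_{\mu,\lambda}\, c_\mu ,
\end{equation}
where $\Q$ is the quasi-Kostka matrix, and they described $\Q^{-1}$ by signed chains of tableaux. Related statements appear
in~\cite[Section~2.1]{BTW.2006} and~\cite[Section~6.2]{MG.2023}. Equation~\eqref{equation.OSSZ} uses the least possible number of coefficients
if the whole expansion is wanted. For a single $b_\lambda$, both methods can be very wasteful. For $\lambda=(2^k)$, each of them
uses at least $\mathsf{p}(k)$ different coefficients and at least $2^{k-1}$ signed terms, whereas two terms are enough
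(see Example~\ref{example.two columns}).

Here we show that the cost of computing $b_\lambda$ is governed by the Durfee size $d$ of $\lambda$.
We construct compositions $\alpha(\lambda,\sigma)$, one for each permutation $\sigma \in S_d$, such that
\begin{equation}
\label{equation.intro}
	b_\lambda = \sum_{\sigma \in S_d} \sgn(\sigma)\, c_{\alpha(\lambda,\sigma)} .
\end{equation}
Our main result is that~\eqref{equation.intro} cannot be shortened. For each $d$ and almost all $\lambda$ of Durfee size $d$, every identity
\[
	b_\lambda = \pm c_{\alpha^1} \pm c_{\alpha^2} \pm \cdots \pm c_{\alpha^N}
\]
that holds for all $f$ has $N \geqslant d!$. The compositions $\alpha^i$ are arbitrary and may repeat, so this covers every formula with
integer coefficients. If arbitrary real coefficients, or nonlinear procedures, are allowed, we prove that at least $d!/2^{d-1}$ of the $c_\alpha$ are needed.
In that setting our bounds are both $d^{(1+o(1))d}$, but we do not determine the exact number.

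In dual terms, we ask for the shortest expansion of $s_\lambda$ into ribbon Schur functions. Giambelli's formula and its
relatives~\cite{LP.1988,HG.1995,CYY.2005} express $s_\lambda$ as a determinant of ribbons. Multiplying out Giambelli's determinant gives $2^{d-1}d!$ ribbons,
and~\eqref{equation.intro} comes from arranging the factors so that all but $d!$ of them cancel.
Identities of the form $s_\lambda = r_\alpha - r_\beta$, of which the case $d=2$ of~\eqref{equation.intro} is an instance, were studied by Tom~\cite{Tom.2018},
and we claim no novelty for that case. We are not aware of an earlier source for~\eqref{equation.intro} when $d \geqslant 3$, or for the lower bounds.
The difficulty in the lower bounds is that the competing ribbons can have any shape and can cancel in many ways.
We control them with the multidimensional Szemer\'edi theorem~\cite{FK.1978}.

The paper has four more sections. Section~\ref{section.F} translates the problem into the language of ribbons.
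In Section~\ref{section.main} we generalize~\eqref{equation.OSSZ} (see Theorem~\ref{theorem.square}) and prove~\eqref{equation.intro} (see Theorem~\ref{theorem.zigzag}).
Section~\ref{section.optimal} contains the lower bounds (see Theorem~\ref{theorem.lower} and Corollary~\ref{corollary.almost all}).
Applications are given in Section~\ref{section.applications}.

\section{Quasisymmetric functions and ribbons}
\label{section.F}

We identify a composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ of $n$ with the word $w \in \{\zero,\one\}^{n-1}$ that has the letter $\one$
exactly in the positions $\alpha_1, \alpha_1+\alpha_2,\ldots,\alpha_1+\cdots+\alpha_{\ell-1}$.
For example, $(3,1,2)$ is the word $\zero\zero\one\one\zero$. We write $w[j]$ for the $j$-th letter of $w$, regarded as a number, and we put $w[j]=0$
unless $1 \leqslant j \leqslant n-1$.

The cell $(i,j)$ of a diagram lies in row $i$ and column $j$. An entry $k$ of a standard tableau is a \defn{descent} if $k+1$ lies in a row of larger index.
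The \defn{descent word} of the tableau has $\one$'s in the positions of the descents. Let $\QK_{\lambda,\alpha}$ be the number of standard tableaux of
shape $\lambda$ with descent word $\alpha$. Then $s_\lambda = \sum_\alpha \QK_{\lambda,\alpha} F_\alpha$ by~\cite{Gessel.1984}.
The \defn{quasi-Kostka matrix} of~\cite{OSSZ.2024} is $\Q = (\QK_{\lambda,\mu})_{\lambda,\mu \vdash n}$.

The \defn{ribbon Schur function} of $\alpha$ is
\begin{equation}
\label{equation.ribbon h}
	r_\alpha = \sum_{\beta} (-1)^{\ell(\alpha)-\ell(\beta)} h_{\beta_1} h_{\beta_2} \cdots h_{\beta_{\ell(\beta)}},
\end{equation}
where the sum is over the compositions $\beta$ that are refined by $\alpha$. We use the following standard facts~\cite{Gessel.1984,BTW.2006,Stanley}.
For words $u$ and $v$,
\begin{equation}
\label{equation.ribbon facts}
	r_u r_v = r_{u\zero v} + r_{u \one v}, \qquad r_u = r_{\mathsf{reverse}(u)}, \qquad
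	r_u = \sum_\lambda \QK_{\lambda,u}\, s_\lambda .
\end{equation}
By the last identity, the coefficients in~\eqref{equation.two expansions} are Hall inner products:
\begin{equation}
\label{equation.duality}
	b_\lambda = \langle f, s_\lambda \rangle \qquad \text{and} \qquad c_\alpha = \langle f, r_\alpha \rangle .
\end{equation}

The \defn{Durfee size} of $\lambda$ is the largest $d$ with $\lambda_d \geqslant d$. We write $\lambda = (p_1,\ldots,p_d \mid q_1,\ldots,q_d)$ in Frobenius notation,
so that $p_i = \lambda_i-i$ and $q_i = \lambda_i'-i$. The hook Schur function $s_{(p|q)}$ is the ribbon Schur function of the word $\zero^p\one^q$, and also of $\one^q\zero^p$.
Giambelli's formula~\cite[I.3, Example~9]{Macdonald} states that
\begin{equation}
\label{equation.Giambelli}
	s_\lambda = \det\bigl( s_{(p_i|q_j)} \bigr)_{1 \leqslant i,j \leqslant d} .
\end{equation}

\begin{definition}
Let $\lambda \vdash n$. A \defn{formula for $b_\lambda$} is an identity $b_\lambda = \sum_\alpha z_\alpha c_\alpha$, with real numbers $z_\alpha$, that holds for
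every symmetric function $f$ of degree $n$. Let $\size(\lambda)$ be the least number of nonzero $z_\alpha$ in a formula for $b_\lambda$.
Let $\len(\lambda)$ be the least value of $\sum_\alpha |z_\alpha|$ in a formula for $b_\lambda$ with integer coefficients.
\end{definition}

Thus $\len(\lambda)$ is the least number of terms in a signed sum for $b_\lambda$, and $\size(\lambda) \leqslant \len(\lambda)$.
The next lemma shows that $\size(\lambda)$ also bounds nonlinear methods.

\begin{lemma}
\label{lemma.duality}
Let $\lambda \vdash n$.
\begin{enumerate}
\item The identity $b_\lambda = \sum_\alpha z_\alpha c_\alpha$ is a formula for $b_\lambda$ if and only if $s_\lambda = \sum_\alpha z_\alpha r_\alpha$.
\item If the numbers $c_\alpha$ with $\alpha \in \mathcal{S}$ determine $b_\lambda$ for every $f$, then $|\mathcal{S}| \geqslant \size(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
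Part 1 is immediate from~\eqref{equation.duality}. If $|\mathcal{S}| < \size(\lambda)$, then $s_\lambda$ is not in the span of the $r_\alpha$ with $\alpha \in \mathcal{S}$.
Hence some $f$ is orthogonal to this span but not to $s_\lambda$. The given coefficients do not distinguish $f$ from $0$.
\end{proof}

\section{From quasisymmetric to Schur expansions}
\label{section.main}

\subsection{A family of quasi-Kostka matrices}

Equation~\eqref{equation.OSSZ} is based on cutting a diagram into rows. We first show that rows and columns may be mixed in any order.

\begin{definition}
Let $\omega = \omega_1\omega_2\cdots$ be an infinite sequence of letters $\mathsf{R}$ and $\mathsf{C}$.
If $\omega_1\cdots\omega_k$ contains $i$ letters $\mathsf{R}$ and $j$ letters $\mathsf{C}$, let $H_k$ be the union of the first $i$ rows and the first $j$ columns of the quadrant.
The \defn{$k$-th piece} of a partition $\lambda$ is $\lambda \cap (H_k \setminus H_{k-1})$.
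Let $T^\omega_\lambda$ be the standard tableau of shape $\lambda$ in which the pieces are filled one after another with consecutive numbers,
and let $\alpha^\omega(\lambda)$ be its descent word. Set
\[
	\Q^\omega = \bigl( \QK_{\nu,\alpha^\omega(\mu)} \bigr)_{\nu,\mu \vdash n} .
\]
For $\nu,\mu \vdash n$, write $\nu \geqslant_\omega \mu$ if $|\nu \cap H_k| \geqslant |\mu \cap H_k|$ for all $k$.
\end{definition}

Each piece is a segment of a row or of a column, and the sizes of the pieces determine the partition. So $\geqslant_\omega$ is a partial order.

\begin{example}
For $\omega = \mathsf{RCCR}\cdots$ and $\lambda=(2,2,2)$, the rows of $T^\omega_\lambda$ are $12$, $35$ and $46$. Hence $\alpha^\omega(\lambda) = (2,1,2,1)$.
\end{example}

\begin{theorem}
\label{theorem.square}
For every $\omega$, the matrix $\Q^\omega$ is unitriangular with respect to $\geqslant_\omega$, and
\begin{equation}
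\label{equation.square}
	b_\lambda = \sum_{\mu \geqslant_\omega \lambda} (\Q^\omega)^{-1}_{\mu,\lambda}\; c_{\alpha^\omega(\mu)} .
\end{equation}
In particular, if $\lambda \subseteq H_k$, then only partitions $\mu \subseteq H_k$ contribute.
\end{theorem}

\begin{proof}
We use the strip argument familiar from hook Schur functions~\cite{BR.1987}.
Let $T$ be a standard tableau of shape $\nu$ with descent word $\alpha^\omega(\mu)$, and let $\nu^{(k)}$ be the shape formed by its entries up to $|\mu \cap H_k|$.
The descents of $T$ force $\nu^{(k)}/\nu^{(k-1)}$ to be a horizontal strip if $\omega_k=\mathsf{R}$ and a vertical strip if $\omega_k=\mathsf{C}$.

A partition lies in the union of the first $i$ rows and $j$ columns if and only if it omits the cell $(i+1,j+1)$.
After a horizontal strip is added, such a partition still omits $(i+2,j+1)$. After a vertical strip is added, it still omits $(i+1,j+2)$.
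By induction $\nu^{(k)} \subseteq H_k$, and therefore $\nu \geqslant_\omega \mu$.
If $\nu=\mu$, then $\nu^{(k)} = \mu \cap H_k$ for all $k$, which forces $T = T^\omega_\mu$.
This proves unitriangularity. Equation~\eqref{equation.square} is obtained by inverting $c_{\alpha^\omega(\mu)} = \sum_\nu b_\nu \Q^\omega_{\nu,\mu}$.
\end{proof}

For $\omega = \mathsf{RRR}\cdots$ we have $\alpha^\omega(\mu)=\mu$, and Theorem~\ref{theorem.square} is~\eqref{equation.OSSZ}.
For $\omega = \mathsf{RCCRRCCR}\cdots$, a partition lies in $H_{2d}$ exactly when its Durfee size is at most $d$.
This gives the following.

\begin{corollary}
\label{corollary.Durfee}
There is a set of $\mathsf{p}(n)$ fundamental coefficients from which all $b_\lambda$ are obtained by integer formulas, in such a way that
for each fixed $d$ the partitions $\lambda$ of Durfee size at most $d$ use only $O(n^{2d-1})$ of these coefficients.
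\end{corollary}

Example~\ref{example.two columns} below shows that the coefficients indexed by partitions do not have this property, even for $d=2$.

\subsection{A formula with $d!$ terms}

We now remove both the matrix inversion and the dependence on $n$. The idea is to chain hooks together with alternating orientations, so that legs meet legs and arms meet arms.

\begin{definition}
\label{definition.zigzag}
Let $\lambda = (p_1,\ldots,p_d \mid q_1,\ldots,q_d)$ and $\sigma \in S_d$. Put
\[
	U_i^\sigma = \begin{cases} \zero^{p_i}\one^{q_{\sigma(i)}} & \text{if $i$ is odd,} \\ \one^{q_{\sigma(i)}}\zero^{p_i} & \text{if $i$ is even.} \end{cases}
\]
The \defn{zigzag composition} $\alpha(\lambda,\sigma)$ is the word
\[
	U_1^\sigma \,\zero\, U_2^\sigma \,\one\, U_3^\sigma \,\zero\, U_4^\sigma \,\one \cdots U_d^\sigma ,
\]
in which the $d-1$ connecting letters alternate.
\end{definition}

\begin{theorem}
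\label{theorem.zigzag}
For every partition $\lambda$ of Durfee size $d \geqslant 1$,
\[
	s_\lambda = \sum_{\sigma \in S_d} \sgn(\sigma)\, r_{\alpha(\lambda,\sigma)} .
\]
Equivalently, \eqref{equation.intro} holds for every symmetric function $f$. In particular, $\len(\lambda) \leqslant d!$.
\end{theorem}

\begin{proof}
Extend $w \mapsto r_w$ linearly to sums of words and put $\ast = \zero+\one$, so that $r_{u \ast v} = r_u r_v$ by~\eqref{equation.ribbon facts}.
For $g_1,\ldots,g_{d-1} \in \{\zero,\one,\ast\}$, let
\[
	Z(g_1,\ldots,g_{d-1}) = \sum_{\sigma \in S_d} \sgn(\sigma)\, r_{U_1^\sigma g_1 U_2^\sigma g_2 \cdots g_{d-1} U_d^\sigma} .
\]
By~\eqref{equation.Giambelli}, $s_\lambda = Z(\ast,\ldots,\ast)$.

Suppose that $g_j = \ast$ for all odd $j$ and that $g_i=\zero$ for some even $i$. Then each summand has as a factor the ribbon Schur function of
\[
	U_i^\sigma \zero\, U_{i+1}^\sigma = \one^{q_{\sigma(i)}} \zero^{p_i+1+p_{i+1}} \one^{q_{\sigma(i+1)}} .
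\]
Exchanging $\sigma(i)$ and $\sigma(i+1)$ reverses this word and leaves the other factors alone. It also changes the sign, so $Z=0$.
Expanding the letters $\ast$ in even positions therefore gives $s_\lambda = Z(\ast,\one,\ast,\one,\ldots)$.

Now suppose that $g_i=\one$ for some odd $i$. Then $\sigma(i)$ and $\sigma(i+1)$ enter the summand only through the block
$\one^{q_{\sigma(i)}+1+q_{\sigma(i+1)}}$, and the same exchange shows that $Z=0$.
Expanding the remaining letters $\ast$ gives $s_\lambda = Z(\zero,\one,\zero,\one,\ldots)$, as claimed.
The statement about $b_\lambda$ follows from Lemma~\ref{lemma.duality}.
\end{proof}

\begin{example}
For $\lambda = (3,3,3) = (2,1,0 \mid 2,1,0)$ we obtain
\[
	b_{333} = c_{31221} - c_{32121} - c_{31311} - c_{42111} + c_{33111} + c_{41211} .
\]
When $f = h_1^9$, the coefficient $c_\alpha$ counts permutations with descent composition $\alpha$. The formula then reads
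$3268-2890-1456-448+784+784 = 42$, the number of standard tableaux of shape $(3,3,3)$.
\end{example}

\begin{example}
\label{example.two columns}
For $\lambda=(2^k)$ with $k \geqslant 3$, Theorem~\ref{theorem.zigzag} gives
\[
	b_{(2^k)} = c_{(2,1^{k-2},2,1^{k-2})} - c_{(2,1^{k-3},2,1^{k-1})} .
\]
The formula of~\cite{ELW.2010} and Equation~\eqref{equation.OSSZ} only involve compositions with at most $k$ parts.
Consider any identity $s_{(2^k)} = \sum_\alpha z_\alpha r_\alpha$ with this property, and compare the monomials of degree $k$ in the variables $h_1,h_2,\ldots$.
By~\eqref{equation.ribbon h}, each $r_\alpha$ contributes at most one, with coefficient $1$. The Jacobi--Trudi determinant $\det(h_{2-i+j})$ contributes
\[
	\sum_{\beta \models k} (-h_1)^{k-\ell(\beta)}\, h_{\beta_1+1} \cdots h_{\beta_{\ell(\beta)}+1} .
\]
This sum has no cancellation and contains $\mathsf{p}(k)$ different monomials. So at least $\mathsf{p}(k)$ of the $z_\alpha$ are nonzero, and $\sum_\alpha |z_\alpha| \geqslant 2^{k-1}$.
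\end{example}

\section{Optimality}
\label{section.optimal}

In this section we prove that Theorem~\ref{theorem.zigzag} is best possible.

\begin{definition}
A partition $(p_1,\ldots,p_d \mid q_1,\ldots,q_d)$ of $n$ is \defn{$\varepsilon$-generic} if any two of the numbers
\[
	0, \qquad p_i \quad (1 \leqslant i \leqslant d), \qquad p_i+p_j \quad (1 \leqslant i<j \leqslant d)
\]
differ by at least $\varepsilon n$, and the same holds with $q$ in place of $p$.
\end{definition}

\begin{theorem}
\label{theorem.lower}
Fix $d,N \geqslant 1$ and $\varepsilon>0$. There is an $n_0$ with the following property.
If $\lambda$ is an $\varepsilon$-generic partition of $n \geqslant n_0$ of Durfee size $d$, and
\begin{equation}
\label{equation.competitor}
	s_\lambda = z_1 r_{w_1} + \cdots + z_N r_{w_N}
\end{equation}
for some words $w_i$ of length $n-1$ and real numbers $z_i$, then
\[
	|z_1| + \cdots + |z_N| \geqslant d! \qquad \text{and} \qquad N \geqslant \frac{d!}{2^{d-1}} .
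\]
\end{theorem}

\begin{corollary}
\label{corollary.almost all}
Fix $d \geqslant 1$. Among the partitions $\lambda$ of $n$ of Durfee size $d$, the proportion for which
\[
	\len(\lambda) = d! \qquad \text{and} \qquad \frac{d!}{2^{d-1}} \leqslant \size(\lambda) \leqslant d!
\]
tends to $1$ as $n \to \infty$.
\end{corollary}

\begin{proof}
By Theorem~\ref{theorem.zigzag}, the minima that define $\len(\lambda)$ and $\size(\lambda)$ are attained by formulas with at most $d!$ nonzero coefficients.
Theorem~\ref{theorem.lower}, applied for $N=1,\ldots,d!$, gives the assertions for all sufficiently large $\varepsilon$-generic $\lambda$.

The number of partitions of $n$ of Durfee size $d$ is asymptotic to $n^{2d-1}/\bigl((2d-1)!\,d!^2\bigr)$.
If such a partition is not $\varepsilon$-generic, then one of finitely many nonzero integer linear forms, in the $p_i$ alone or in the $q_i$ alone, has absolute value less than $\varepsilon n$.
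This leaves at most $C(\varepsilon n+1)n^{2d-2}$ partitions, where $C$ depends only on $d$. Now let $\varepsilon \to 0$.
\end{proof}

The proof of Theorem~\ref{theorem.lower} has three steps. In Section~\ref{section.limit} we pass to a limit and attach a rational function to each ribbon.
In Section~\ref{section.transfer} we show that these rational functions inherit the linear relation between the ribbons.
In Section~\ref{section.residues} we take $d!$ residues, and show that a single ribbon cannot account for many of them.

\subsection{The rational function of a ribbon}
\label{section.limit}

Suppose that Theorem~\ref{theorem.lower} fails for some $d$, $N$ and $\varepsilon$. Then there are counterexamples for infinitely many $n$.
Choose one for each such $n$, and fix a nonprincipal ultrafilter on the set of these $n$. A statement holds \defn{for most $n$} if it holds on a member of the ultrafilter.
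All limits in $n$, including those implicit in the notation $o(n)$, are taken along the ultrafilter. Thus every bounded sequence has a limit, and a sequence with finitely many values is constant for most $n$.
We suppress $n$ from the notation.

Let $W$ be the family of $N+d!$ words consisting of $w_1,\ldots,w_N$ and the $\alpha(\lambda,\sigma)$.
Put $\tilde r_w = (-1)^{|w|_1} r_w$, where $|w|_1$ is the number of $\one$'s in $w$.
Theorem~\ref{theorem.zigzag} and~\eqref{equation.competitor} give a relation
\begin{equation}
\label{equation.relation}
	\sum_{w \in W} \gamma_w \tilde r_w = 0 .
\end{equation}
The words $\alpha(\lambda,\sigma)$ all have the same number of $\one$'s, so we may take $\gamma_{\alpha(\lambda,\sigma)} = \sgn(\sigma)$ and $\gamma_{w_i} = \pm z_i$.
The $\gamma_w$ depend on $n$, and we do not assume that they are bounded.

Let $\cA = \{x_1,\ldots,x_d,y_1,\ldots,y_d\}$ be a set of indeterminates, which we call \defn{atoms}. Each atom has a \defn{type} $\tau$ and a \defn{length} $L$, given by
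\[
	\tau(x_i)=0, \quad L(x_i) = p_i+1, \qquad \tau(y_i)=1, \quad L(y_i) = q_i .
\]
The lengths add up to $n$, and each is at least $\varepsilon n$.
An \defn{arrangement} is an ordering $\pi = (\pi_1,\ldots,\pi_{2d})$ of $\cA$. Its \defn{cuts} are the numbers $P_i = L(\pi_1)+\cdots+L(\pi_i)$, with $P_0=0$.
The \defn{interval} of the atom $\pi_i$ is the set of integers strictly between $P_{i-1}$ and $P_i$.

For $w \in W$ and $A \in \cA$, let $\delta_{w,\pi}(A)$ be the limit of the proportion of positions in the interval of $A$ at which $w$ has the letter $\one$.
For $1 \leqslant i \leqslant 2d-1$, let $\zeta_i = \zeta_i(w,\pi) \in \{0,1\}$ be the limit of $w[P_i]$.

\begin{definition}
The arrangement $\pi$ is \defn{clean} for $w$ if $\delta_{w,\pi}(A) = \tau(A)$ for all $A \in \cA$. Set
\[
	R_w = \sum_{\pi \text{ clean for } w} \; \prod_{i=1}^{2d-1} \kappa_i(w,\pi),
\]
where
\[
	\kappa_i(w,\pi) = \begin{cases}
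	\zeta_i & \text{if $\pi_i$ and $\pi_{i+1}$ both have type $0$,} \\[1mm]
	\zeta_i - 1 & \text{if $\pi_i$ and $\pi_{i+1}$ both have type $1$,} \\[1mm]
	\zeta_i + \dfrac{x_a}{y_b-x_a} & \text{if } \{\pi_i,\pi_{i+1}\} = \{x_a,y_b\}.
	\end{cases}
\]
\end{definition}

The rational function $R_w$ does not depend on $n$. It is zero if $w$ has no clean arrangement.

\begin{proposition}
\label{proposition.transfer}
For most $n$, we have $\sum_{w \in W} \gamma_w R_w = 0$.
\end{proposition}

\subsection{Proof of Proposition~\ref{proposition.transfer}}
\label{section.transfer}

Let $m = (m_e)_{e \in E}$ be a finite family of positive integers with sum $n$, and write $m(I) = \sum_{e \in I} m_e$. Define
\[
	O_w(m) = \sum_{\text{orderings of } E} \; \prod_I w[m(I)],
\]
where $I$ runs over the nonempty proper initial segments of the ordering.
By~\eqref{equation.ribbon h}, $O_w(m)$ is the coefficient of $\prod_e h_{m_e}$ in $\tilde r_w$, multiplied by a nonzero number that depends only on $m$.
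Hence~\eqref{equation.relation} implies
\begin{equation}
\label{equation.orderings}
	\sum_{w \in W} \gamma_w O_w(m) = 0 .
\end{equation}
We shall apply this to families $m$ obtained by breaking the atoms into parts.

There are finitely many vectors $\delta_{w,\pi} \in \RR^{\cA}$. Choose a real polynomial
\[
	\Pi(\delta) = \sum_{k \in K} \Pi_k\, \delta^k, \qquad K \subseteq \ZZ_{\geqslant 0}^{\cA} \text{ finite},
\]
such that $\Pi(\delta_{w,\pi})$ is $1$ if $\pi$ is clean for $w$ and $0$ otherwise.

For $k \in K$, let $E_k$ be a disjoint union of \defn{blocks} $E_{k,A}$ of size $k_A+1$, one for each atom $A$.
Let $\Omega_k$ be the set of families $m \in \ZZ_{>0}^{E_k}$ with $m(E_{k,A}) = L(A)$ for all $A$.
A subset of $E_k$ is \defn{inner} if it is not a union of blocks. An ordering of $E_k$ is \defn{grouped} if every block is consecutive in it, in which case it induces an arrangement.
For $m \in \Omega_k$, let $\beta_{w,\pi}(m) \in [0,1]$ be the average, over the grouped orderings that induce $\pi$, of
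\[
	\prod_{I \text{ inner initial segment}} w[m(I)] .
\]
Fix one such ordering and choose $m \in \Omega_k$ uniformly. The numbers $m(I)$ in this product then form a uniformly random $k_A$-element subset of the interval of $A$, independently for the different atoms $A$.
Therefore
\begin{equation}
\label{equation.mean}
	\lim_n \; \frac{1}{|\Omega_k|} \sum_{m \in \Omega_k} \beta_{w,\pi}(m) = \delta_{w,\pi}^{\,k} .
\end{equation}

We need samples from $\Omega_k$ that reflect this average, and at which all words are insensitive to small shifts. They are provided by the following theorem.

\begin{theorem}[Furstenberg and Katznelson~\cite{FK.1978}]
\label{theorem.FK}
For every finite set $\mathcal{F} \subseteq \ZZ^M$ and every $c>0$, there is an $R$ such that each subset of $\{0,\ldots,R-1\}^M$ with at least $cR^M$ elements
contains a set $a + s'\mathcal{F}$ with $a \in \ZZ^M$ and an integer $1 \leqslant s' \leqslant R$.
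\end{theorem}

\begin{lemma}
\label{lemma.samples}
Let $J \geqslant 1$ and $\theta>0$. There is a $T \geqslant 1$ such that, for most $n$, one can find an integer $s \geqslant 1$ and families $m^{k,t} \in \Omega_k$, for $k \in K$ and $1 \leqslant t \leqslant T$,
with the following properties for all $w \in W$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For all $k$ and $\pi$, the average $\frac{1}{T}\sum_t \beta_{w,\pi}(m^{k,t})$ differs from $\delta_{w,\pi}^{\,k}$ by at most $\theta$.
\item Every entry of $m^{k,t}$ exceeds $Js$. If $I \subseteq E_k$ is inner and $|j| \leqslant J$, then
\[
	w[m^{k,t}(I)+js] = w[m^{k,t}(I)] .
\]
\item If $\pi$ is clean for $w$, then for $1 \leqslant i \leqslant 2d-1$ and $1 \leqslant j \leqslant J$,
\[
	w[P_i - js] = \tau(\pi_i) \qquad \text{and} \qquad w[P_i+js] = \tau(\pi_{i+1}) .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{equation.mean} and Chebyshev's inequality, we can fix $T$ so that, for most $n$, at least half of the points of $\Omega = \prod_{k \in K} \Omega_k^T$ satisfy (a).
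Omitting one coordinate from each block of each family identifies $\Omega$ with a subset of $[1,n]^M \cap \ZZ^M$, where $M = T\sum_k \sum_A k_A$.
Since $L(A) \geqslant \varepsilon n$, this subset has density bounded below independently of $n$.

Color each point of $\Omega$ by the table of all values $w[m^{k,t}(I)]$, for $w \in W$, all $k$ and $t$, and $I \subseteq E_k$. The number of colors does not depend on $n$.
So there is a constant $c>0$ and, for most $n$, a set $G \subseteq \Omega$ of at least $c n^M$ points that have the same color and satisfy (a).

Let $\mathcal{F} \subseteq \ZZ^M$ consist of $0$ and of the vectors that add $j$ to one entry and subtract $j$ from another entry in the same block of the same family, for $|j| \leqslant J$.
Let $R$ be given by Theorem~\ref{theorem.FK} for $\mathcal{F}$ and the density $c/3^M$. It does not depend on $n$.

We claim that for most $n$ there is an integer $g$ with $1 \leqslant g \leqslant \varepsilon n/(2RJ)$ such that
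\begin{equation}
\label{equation.grid}
	w[P_i - jg] = \tau(\pi_i) \quad \text{and} \quad w[P_i+jg] = \tau(\pi_{i+1}) \qquad \text{for } 1 \leqslant j \leqslant RJ,
\end{equation}
for all $w$, all $\pi$ clean for $w$, and all $1 \leqslant i \leqslant 2d-1$. Indeed, these positions lie in the intervals of $\pi_i$ and $\pi_{i+1}$, where all but $o(n)$ letters have the required value.
Each of the boundedly many conditions in~\eqref{equation.grid} thus excludes only $o(n)$ values of $g$.

Partition $\ZZ^M$ into translates of the grid $g\{0,\ldots,R-1\}^M$. The translates that meet $[1,n]^M$ lie in $[1-n,2n]^M$, so $G$ has density at least $c/3^M$ in one of them.
By Theorem~\ref{theorem.FK}, $G$ contains a set $a+s\mathcal{F}$ with $s=gs'$ and $1 \leqslant s' \leqslant R$. Take $(m^{k,t})$ to be the point $a$.

Property (a) holds because $a \in G$, and (c) follows from~\eqref{equation.grid}.
If $I$ is inner, then some block contains elements $e \in I$ and $e' \notin I$. Adding $js$ to the entry $e$ and subtracting it from the entry $e'$
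gives a point of the same color and changes $m^{k,t}(I)$ by $js$. This proves the equality in (b).
An entry in a block with at least two elements exceeds $Js$ because $a+s\mathcal{F} \subseteq \Omega$. Any other entry equals some $L(A) \geqslant \varepsilon n > Js$.
\end{proof}

We now isolate the grouped orderings by a difference operator. This is the usual device that discards cones containing a line from a lattice point generating function~\cite{Barvinok}.

\begin{proof}[Proof of Proposition~\ref{proposition.transfer}]
Let $V$ be the set of vectors $v \in \RR^W$, independent of $n$, such that $\sum_w \gamma_w v_w = 0$ for most $n$. It is a linear subspace of $\RR^W$, and hence it is closed.

Let $\Gamma = \{\eta \in \ZZ^{\cA} \mid \sum_A \eta_A = 0\}$. For $\eta \in \Gamma$ and $S \subseteq \cA$, write $\mathbf{A}^\eta = \prod_A A^{\eta_A}$ and $\eta(S) = \sum_{A \in S} \eta_A$.
Order $\cA$ in any way and put
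\[
	\Delta = \prod_{A<A'} \bigl( 1 - A/A' \bigr) = \sum_{\xi \in \Gamma} \Delta_\xi \mathbf{A}^\xi .
\]
Each $\Delta R_w$ is a Laurent polynomial whose exponents lie in $\Gamma$. So it suffices to show, for each fixed $\eta^0 \in \Gamma$, that the coefficients of $\mathbf{A}^{\eta^0}$ in the
polynomials $\Delta R_w$ form a vector in $V$.

For a function $\Phi$ on $\Gamma$, let
\[
	\mathcal{D}(\Phi) = \sum_\xi \Delta_\xi\, \Phi(\eta^0-\xi) .
\]
This is the coefficient of $\mathbf{A}^{\eta^0}$ in $\Delta \sum_\eta \Phi(\eta) \mathbf{A}^\eta$.
It vanishes if there are two atoms $A \neq A'$ such that $\Phi$ is invariant under adding $1$ to $\eta_A$ and subtracting $1$ from $\eta_{A'}$.
Call $\eta$ \defn{relevant} if $\eta = \eta^0-\xi$ with $\Delta_\xi \neq 0$. Choose $J \geqslant 1$ with $|\eta(S)| \leqslant J$ for all relevant $\eta$ and all $S$.
Let $\theta>0$, and take $T$, $s$ and $m^{k,t}$ from Lemma~\ref{lemma.samples}.

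Fix $m = m^{k,t}$ and choose an element $e_A$ in each block. For relevant $\eta$, let $m^\eta$ be obtained from $m$ by adding $s\eta_A$ to the entry $e_A$, for every $A$.
By (b), it is a family of positive integers with sum $n$, and $w[m^\eta(I)] = w[m(I)]$ for every inner $I$.
Hence an ordering of $E_k$ contributes
\begin{equation}
\label{equation.contribution}
	\prod_{I \text{ inner initial segment}} w[m(I)] \;\cdot\; \prod_{S} w[L(S) + s\eta(S)]
\end{equation}
to $O_w(m^\eta)$. Here $L(S) = \sum_{A \in S} L(A)$, and $S$ runs over the nonempty proper subsets of $\cA$ whose blocks together form an initial segment. These sets $S$ form a chain.

If the ordering is not grouped, the chain has fewer than $2d-1$ members. Then there are two atoms that no member separates, and $\mathcal{D}$ annihilates~\eqref{equation.contribution}, regarded as a function of $\eta \in \Gamma$.
Only the grouped orderings remain, and we obtain
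\begin{equation}
\label{equation.grouped}
	\sum_\xi \Delta_\xi\, O_w(m^{\eta^0-\xi}) = \prod_A (k_A+1)! \; \sum_\pi \beta_{w,\pi}(m)\, D_{w,\pi},
\end{equation}
where
\[
	D_{w,\pi} = \mathcal{D}\Bigl( \eta \mapsto \prod_{i=1}^{2d-1} w\bigl[ P_i + s\,\eta(\{\pi_1,\ldots,\pi_i\}) \bigr] \Bigr) .
\]
The integer $D_{w,\pi}$ does not depend on $k$ or $t$, and $|D_{w,\pi}| \leqslant \sum_\xi |\Delta_\xi|$.
By~\eqref{equation.orderings} and~\eqref{equation.grouped}, the vector $v$ with entries
\[
	v_w = \sum_\pi D_{w,\pi} \sum_{k \in K} \Pi_k \, \frac{1}{T} \sum_{t=1}^T \beta_{w,\pi}(m^{k,t})
\]
satisfies $\sum_w \gamma_w v_w=0$. As $n$ varies, $v$ takes only finitely many values. So it equals a fixed element of $V$ for most $n$.
By (a) and the choice of $\Pi$,
\begin{equation}
\label{equation.approximation}
	\Bigl| v_w - \sum_{\pi \text{ clean for } w} D_{w,\pi} \Bigr| \leqslant \theta\, (2d)! \sum_\xi |\Delta_\xi| \sum_k |\Pi_k| .
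\end{equation}

It remains to compute $D_{w,\pi}$ when $\pi$ is clean. Let $\phi_i(j)$ be $\tau(\pi_i)$, $\zeta_i$ or $\tau(\pi_{i+1})$ according as $j<0$, $j=0$ or $j>0$.
By (c), for most $n$ we have $w[P_i+sj] = \phi_i(j)$ whenever $|j| \leqslant J$.
The numbers $j_i = \eta(\{\pi_1,\ldots,\pi_i\})$ are coordinates on the lattice $\Gamma$, and $\mathbf{A}^\eta = \prod_i u_i^{j_i}$ with $u_i = \pi_i/\pi_{i+1}$.
So $D_{w,\pi}$ is the coefficient of $\mathbf{A}^{\eta^0}$ in the formal series $\Delta \prod_i \sum_{j \in \ZZ} \phi_i(j) u_i^j$.
Now $\Delta$ is divisible by $\prod_i (1-u_i)$ in the ring of Laurent polynomials, and
\[
	(1-u_i) \sum_{j \in \ZZ} \phi_i(j) u_i^j = \bigl(\zeta_i - \tau(\pi_i)\bigr) + \bigl(\tau(\pi_{i+1}) - \zeta_i\bigr) u_i = (1-u_i)\, \kappa_i(w,\pi),
\]
where the last equality is checked for each of the four pairs of types.
Therefore the sum of the $D_{w,\pi}$ over the clean $\pi$ is the coefficient of $\mathbf{A}^{\eta^0}$ in $\Delta R_w$.
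Since $\theta$ is arbitrary and $V$ is closed, \eqref{equation.approximation} shows that the vector of these coefficients lies in $V$.
\end{proof}

\subsection{Residues}
\label{section.residues}

For $\sigma \in S_d$, define $\varphi_\sigma(R_w)$ as follows. Multiply $R_w$ by $\prod_a (y_{\sigma(a)}-x_a)/x_a$, substitute $y_{\sigma(a)}=x_a$ for all $a$,
put $x_a = X^a$, and let $X \to \infty$. We check below that this makes sense for each term of $R_w$, so $\varphi_\sigma$ is a linear functional on the span of the $R_w$.

An arrangement $\pi$ is \defn{paired} if each of the pairs $\{\pi_{2i-1},\pi_{2i}\}$ contains one atom of each type.
It then determines the permutation $\sigma_\pi$ for which $y_{\sigma_\pi(a)}$ is the partner of $x_a$.

The term of $R_w$ indexed by $\pi$ has at most a simple pole along $y_b=x_a$, and has one only if $x_a$ and $y_b$ are adjacent in $\pi$.
So it survives the substitution only if $\pi$ is paired and $\sigma_\pi=\sigma$. In that case each factor $\kappa_{2i-1}$, multiplied by the corresponding $(y_{\sigma(a)}-x_a)/x_a$, becomes $1$.
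The factor $\kappa_{2i}$ tends to $\zeta_{2i} - \chi_{2i}$, where $\chi_{2i} \in \{0,1\}$ is given by these rules:
\begin{itemize}
\item if $\pi_{2i}$ and $\pi_{2i+1}$ have the same type, then $\chi_{2i}$ is that type;
\item if $\{\pi_{2i},\pi_{2i+1}\} = \{x_a,y_{\sigma(b)}\}$, then $\chi_{2i}=0$ for $a<b$ and $\chi_{2i}=1$ for $a>b$.
\end{itemize}
The second rule holds because $\kappa_{2i}$ becomes $\zeta_{2i} + x_a/(x_b-x_a)$. We conclude that
\begin{equation}
\label{equation.residue}
	\varphi_\sigma(R_w) = \sum_{\substack{\pi \text{ paired, clean for } w \\ \sigma_\pi = \sigma}} \; \prod_{i=1}^{d-1} (\zeta_{2i} - \chi_{2i}) .
\end{equation}

\begin{lemma}
\label{lemma.residues}
Let $w \in W$.
\begin{enumerate}
\item There are at most $2^{d-1}$ permutations $\sigma$ with $\varphi_\sigma(R_w) \neq 0$.
\item We have $\bigl| \sum_\sigma \sgn(\sigma)\, \varphi_\sigma(R_w) \bigr| \leqslant 1$.
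\item If $w = \alpha(\lambda,\sigma')$, then $\varphi_\sigma(R_w)$ is $(-1)^{\lfloor d/2 \rfloor}$ for $\sigma=\sigma'$ and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
A \defn{run} of an arrangement is a maximal sequence of consecutive atoms of the same type. In a paired arrangement a run has one or two atoms, and a run with two atoms occupies positions $2i$ and $2i+1$ for some $i$.
Call the latter a \defn{double run}. There are at most $d-1$ double runs.

After rescaling by $n$ and passing to the limit, an arrangement divides $[0,1]$ into segments of positive length, each labelled by a type.
Two arrangements that are clean for $w$ give the same labelling apart from finitely many points. Otherwise, on a range of positions of size proportional to $n$, the word $w$ would have only $o(n)$ letters $\zero$ and only $o(n)$ letters $\one$.
So the runs of the two arrangements have the same types and the same limiting lengths. Since $\lambda$ is $\varepsilon$-generic, the type and the limiting length of a run with at most two atoms determine its set of atoms.

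Parts 1 and 2 are trivial if $w$ has no clean paired arrangement, so suppose that $\pi^0$ is one. We have shown that any other arises from $\pi^0$ by exchanging the two atoms in some of the double runs.
Conversely, every arrangement obtained in this way is paired and clean. Part 1 now follows from~\eqref{equation.residue}.

For part 2, note that each exchange multiplies $\sigma_\pi$ by a transposition. We examine how the factor $\zeta_{2i}-\chi_{2i}$ depends on the exchanges.
If positions $2i$ and $2i+1$ form a double run, the factor depends only on the order within that run. Its values lie in $\{0,1\}$ for a run of type $0$ and in $\{0,-1\}$ for a run of type $1$.
Otherwise the atoms in these two positions are never moved, and the cut $P_{2i}$ and the letter $\zeta_{2i}$ are fixed.
The factor then depends only on the partner of the atom of type $1$, and hence on the order within at most one double run.
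Its values lie in $\{0,1\}$ if $\zeta_{2i}=1$ and in $\{0,-1\}$ if $\zeta_{2i}=0$.

Thus each factor is, up to a fixed sign, a function with values in $\{0,1\}$ of the order within at most one double run. It follows that
\[
	\sum_\sigma \sgn(\sigma)\, \varphi_\sigma(R_w) = \pm\, \psi_0 \prod_{B \text{ double run}} (\psi_B - \psi'_B)
\]
with $\psi_0,\psi_B,\psi'_B \in \{0,1\}$. This proves part 2.

For part 3, take
\[
	\pi^0 = (x_1, y_{\sigma'(1)}, y_{\sigma'(2)}, x_2, x_3, y_{\sigma'(3)}, \ldots) .
\]
By Definition~\ref{definition.zigzag}, all letters of $w$ in the interval of an atom $A$ equal $\tau(A)$, and the letters at the cuts $P_2,P_4,\ldots$ are the connecting letters $\zero,\one,\zero,\ldots$.
So $\pi^0$ is clean and its factors in~\eqref{equation.residue} are $-1,1,-1,\ldots$, with product $(-1)^{\lfloor d/2 \rfloor}$.
The two atoms of a double run have different lengths. Exchanging them moves the cut between them into one of their two original intervals.
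The letter there equals the type of the run, so the corresponding factor is $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.lower}]
By Proposition~\ref{proposition.transfer}, for most $n$ we have
\[
	\sum_{\sigma' \in S_d} \sgn(\sigma')\, R_{\alpha(\lambda,\sigma')} = -\sum_{i=1}^N \gamma_{w_i} R_{w_i}, \qquad \text{where } |\gamma_{w_i}| = |z_i| .
\]
Applying $\varphi_\sigma$ and Lemma~\ref{lemma.residues}~(3) gives
\begin{equation}
\label{equation.final}
	(-1)^{\lfloor d/2 \rfloor} \sgn(\sigma) = -\sum_{i=1}^N \gamma_{w_i}\, \varphi_\sigma(R_{w_i}) \qquad \text{for all } \sigma \in S_d .
\end{equation}
The left side is never zero, so Lemma~\ref{lemma.residues}~(1) yields $2^{d-1}N \geqslant d!$.
Multiplying~\eqref{equation.final} by $\sgn(\sigma)$, summing over $\sigma$ and using Lemma~\ref{lemma.residues}~(2) yields $d! \leqslant \sum_i |z_i|$.
So for most $n$ the chosen identity~\eqref{equation.competitor} is not a counterexample, which is a contradiction.
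\end{proof}

\begin{remark}
Some restriction on $\lambda$ is necessary in Theorem~\ref{theorem.lower}. For the square $\lambda=(d^d)$, Equation~\eqref{equation.OSSZ} gives
$\size(\lambda) \leqslant \mathsf{p}(d^2) = e^{O(d)}$, which is less than $d!/2^{d-1}$ for large $d$.
Our proof does not provide an explicit value of $n_0$.
\end{remark}

For $d \leqslant 2$ we have $\size(\lambda) = d!$ for every $\lambda$, because each ribbon Schur function contains a hook.
For $d \geqslant 3$ we have not been able to remove the factor $2^{d-1}$. By Theorem~\ref{theorem.lower}, a formula with fewer than $d!$ nonzero coefficients for a large generic $\lambda$
would need a coefficient of absolute value greater than $1$. We expect that this does not help.

\begin{conjecture}
For each $d$, almost all partitions $\lambda$ of Durfee size $d$ satisfy $\size(\lambda)=d!$.
\end{conjecture}

\section{Applications}
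\label{section.applications}

Theorem~\ref{theorem.zigzag} applies to any symmetric function whose fundamental expansion is known. We give two examples.

\subsection{Plethysm}

Loehr and Warrington~\cite{LW.2012} proved that $s_\lambda[s_\mu] = \sum_T F_{\mathsf{iDes}(T)}$. In the notation of~\cite[Section~5.1]{OSSZ.2024}, the sum is over the set $\mathsf{SToT}(\lambda,\mu)$
of standard tableaux of tableaux, and $\mathsf{iDes}(T)$ is the inverse descent composition of the dynamic reading word of $T$.

\begin{corollary}
\label{corollary.plethysm}
If $\nu \vdash |\lambda||\mu|$ has Durfee size $d$, then the coefficient of $s_\nu$ in $s_\lambda[s_\mu]$ is
\[
	\sum_{\sigma \in S_d} \sgn(\sigma)\; \#\{ T \in \mathsf{SToT}(\lambda,\mu) \mid \mathsf{iDes}(T) = \alpha(\nu,\sigma) \} .
\]
\end{corollary}

For $\nu=(\nu_1,\nu_2)$ with $\nu_2 \geqslant 2$, the two zigzag compositions are $(\nu_1,\nu_2)$ and $(\nu_1+1,\nu_2-1)$.
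This recovers the difference formula used in~\cite[Section~5.2]{OSSZ.2024}.
Corollary~\ref{corollary.plethysm} gives a difference of two cardinalities for all $\nu$ with $\nu_2 \geqslant 2 \geqslant \nu_3$, however many rows they have.

\subsection{Higher Lie characters}

Gessel and Reutenauer~\cite{GR.1993} showed that the coefficient of $F_\alpha$ in the higher Lie character indexed by $\mu$ is the number of permutations with cycle type $\mu$ and descent composition $\alpha$.

\begin{corollary}
If $\lambda,\mu \vdash n$ and $\lambda$ has Durfee size $d$, then the multiplicity of $s_\lambda$ in the higher Lie character indexed by $\mu$ is
\[
	\sum_{\sigma \in S_d} \sgn(\sigma)\; \#\{ u \in S_n \mid u \text{ has cycle type } \mu \text{ and descent composition } \alpha(\lambda,\sigma) \} .
\]
\end{corollary}

By Corollary~\ref{corollary.almost all}, a shorter signed sum of fundamental coefficients in either application must, for almost all shapes of a given Durfee size,
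rely on more than the symmetry of the function being expanded.

\end{document}
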